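# Peak states and inner peak functions for the free disk algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martin and Shamovich proved that states on the Cuntz algebra arising from irreducible finite-dimensional row coisometries peak at inner functions in the free disk algebra. We determine all states with this property: they are exactly the pure singular states. More generally, we characterize the closed faces of the state space that are peak sets of inner functions. We then show that every pure state that is not absolutely continuous is a peak state in the sense of Clouâtre and Thompson. This classifies the peak states in every irreducible representation that is not absolutely continuous. Finally, we construct an absolutely continuous peak state, and a pure state with the unique extension property that is not a peak state.

## 1. Introduction

Fix $2\le d<\infty$. Let $\mathcal O$ be the Cuntz algebra with generators $S_1,\dots,S_d$, and let $K$ be its state space with the weak\* topology. A *polynomial* is a linear combination of the products $S_\alpha$, where $\alpha$ is a word in $1,\dots,d$.

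The *free disk algebra* $A$ is the norm closure of the polynomials, and $\mathcal S=\overline{A+A^*}$ is the *free disk system*. An element $\theta\in A$ is *inner* if $\theta^*\theta=1$.

For a contraction $a\in A$ put
$$F(a)=\{\nu\in K:\nu(a)=1\}.$$
We use three properties of a state $\mu$.

- It *peaks at $a$* if $F(a)=\{\mu\}$.
- It is an *$A$-peak state* [CT] if some contraction $a\in A$ satisfies $\mu(a^*a)=1>\nu(a^*a)$ for all states $\nu\neq\mu$.
- It has the *unique extension property* if no other state agrees with it on $A$.

A state that peaks at an inner function $\theta$ is an $A$-peak state, with witness $(1+\theta)/2$. Every $A$-peak state is pure. It also has the unique extension property, because $A^*A\subset\mathcal S$.

Let $J_m$ be the closed span of $\{S_\alpha:|\alpha|\ge m\}$, which is an ideal of $A$. Define
$$s(\nu)=\lim_{m\to\infty}\|\nu|_{J_m}\|\in[0,1].$$
We call $\nu$ *absolutely continuous* if $s(\nu)=0$ and *singular* if $s(\nu)=1$. These are the notions of Davidson, Li and Pitts [DLP], applied to $\nu|_A$. A pure state can be neither.

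### Previously known results

Martin and Shamovich [MS, Theorem 3.5 and its corollaries] treat the states given by $\mu(S_\alpha)=\langle y,Z^\alpha y\rangle$, where $Z$ is an irreducible row coisometry on $\mathbb C^n$ and $y$ is a unit vector. They prove that each of these peaks at a rational inner function, and hence is an $A$-peak state.

There is also a general criterion [CT, Theorem 2.7], based on the peak interpolation theory of Hay, Blecher and Read ([H], [BR]; see also [BC]). It says that a pure state whose support projection lies in $A^{\perp\perp}$ is an $A$-peak state. Together with the structure theory of [DKP] and [DLP], peak interpolation gives the equivalence (i)$\Leftrightarrow$(ii) below, which we therefore regard as known. That argument does not produce inner functions, and it applies only to singular states.

### New results

**Theorem A.** *Let $F$ be a nonempty, proper, closed face of $K$. The following are equivalent.*

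*(i) Every state in $F$ is singular.*

*(ii) $F=F(a)$ for some contraction $a\in A$.*

*(iii) $F=F(\theta)$ for some inner $\theta\in A$.*

*In particular, a state peaks at an inner function in $A$ if and only if it is pure and singular.*

The new implication (i)$\Rightarrow$(iii) fails for $d=1$. There the inner functions in the disk algebra are finite Blaschke products, while any closed null set is a peak set.

**Theorem B.** *Let $\mu$ be a pure state with GNS representation $\pi$.*

1. *If $\mu$ is not absolutely continuous, then $\mu$ is an $A$-peak state. More precisely, there are an inner $\theta\in A$ and an element $b$ invertible in $A$ such that, with $c=(1-\theta)b$, the only state vanishing at $c^*c$ is $\mu$.*
2. *Suppose that some vector state of $\pi$ is not absolutely continuous. Then $\mu$ is an $A$-peak state if and only if it has the unique extension property, if and only if $s(\mu)>0$.*

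Both equivalences in B(2) fail without the hypothesis on $\pi$.

**Theorem C.**

1. *There is an absolutely continuous $A$-peak state.*
2. *There is an absolutely continuous pure state that has the unique extension property and is strictly positive on every nonzero positive element of $\mathcal S$. It is therefore not an $A$-peak state.*

Thus the analogue for states of Bishop's peak point theorem fails for the free disk algebra. Counterexamples for other algebras appear in [C2]. We do not classify the peak states of those irreducible representations whose vector states are all absolutely continuous.

**Corollary D.** *The states that peak at inner functions in $A$ form a dense $G_\delta$ subset of $K$. The states treated in [MS] form a meagre set.*

We also show in Corollary 3 that $A$-peak states and $\mathcal S$-peak states coincide. This supplies a converse left open in [MS, §2.3].

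## 2. Preliminaries

Inner products are linear in the second variable, and $\omega_\xi$ denotes the vector state of a unit vector $\xi$. If $x$ is a contraction and $\nu$ is a state with GNS vector $\zeta$, then the conditions $\operatorname{Re}\nu(x)=1$, $\nu(x)=1$ and $\pi_\nu(x)\zeta=\zeta$ are equivalent.

Let $H^2$ be the Fock space, with orthonormal basis $(e_\alpha)$ and left and right creation operators $L_j,R_j$. We identify a polynomial $f=\sum f_\alpha S_\alpha$ with the vector $\sum f_\alpha e_\alpha$, whose norm we denote by $\|f\|_2$.

By Popescu's theorem ([P3]; see [MS, §2.1]), the assignment $S_\alpha\mapsto L_\alpha$, $S_\alpha^*\mapsto L_\alpha^*$ extends to a unital complete isometry $g\mapsto g(L)$ on $\mathcal S$. In particular this map is an order embedding. It satisfies $(a^*b)(L)=a(L)^*b(L)$ for $a,b\in A$. The constant term $\tau(g)=\langle e_\emptyset,g(L)e_\emptyset\rangle$ is multiplicative on $A$, and $A\cap\ker\tau=J_1$.

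We also use the Wold decomposition [P1]. Suppose that $V_1,\dots,V_d$ are isometries on $H$ with orthogonal ranges and that $\bigcap_n\sum_{|\alpha|=n}V_\alpha H=0$. Then $(V_j)$ is unitarily equivalent to $(L_j\otimes 1_E)$, where $E=H\ominus\sum_jV_jH$.

Let $M=\mathcal O^{**}$. States and representations of $\mathcal O$ are extended normally to $M$. The next lemma describes the structure projection of [DKP] and [DLP].

**Lemma 1.** *There is a projection $P\in M$ with $\bigcap_m\overline{J_m}^{\,w*}=MP$. It satisfies $Pa=PaP$ for $a\in A$, and*
$$\nu(P)\le s(\nu)\le\nu(P)^{1/2}\qquad(\nu\in K).$$
*Thus $\nu$ is singular exactly when $\nu(P)=1$, and absolutely continuous exactly when $\nu(P)=0$.*

*Proof.* We have $S_jJ_m\subset J_m$ and $S_j^*J_{m+1}\subset J_m$. So the intersection is a weak\* closed left ideal of $M$, and hence has the form $MP$. Since $J_mA\subset J_m$, we get $Pa\in MP$.

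By Goldstine's theorem, $P$ is a weak\* limit of contractions in $J_m$. This gives the first inequality. For the second, choose contractions $a_m\in J_m$ with $|\nu(a_m)|\to s(\nu)$. A weak\* cluster point $x$ is a contraction in $MP$, so $s(\nu)=|\nu(xP)|\le\nu(P)^{1/2}$. ∎

Part (a) of the next lemma is the strictly positive case of Popescu's Fejér–Riesz theorem [P2].

**Lemma 2.** *Let $g\in\mathcal S$ satisfy $g\ge\varepsilon 1$ for some $\varepsilon>0$.*

*(a) If $g=f+f^*$ for a polynomial $f$, then $g=c^*c$ for a polynomial $c$.*

*(b) In general, $g=c^*c$ for some $c\in A$.*

*Proof.* (a) Let $n=\deg f$. Since $R_i^*g(L)R_j=\delta_{ij}g(L)$, the $R_j$ are isometries with orthogonal ranges for the equivalent inner product $\langle x,g(L)y\rangle$. The sum of their ranges has codimension one, and the spaces $H^2_{\ge m}=\sum_{|\alpha|=m}R_\alpha H^2$ have zero intersection.

Apply the Wold decomposition for both inner products. We obtain an invertible operator $C$ on $H^2$ that commutes with the $R_j$ and satisfies $C^*C=g(L)$. Since $C^{-1}$ preserves $H^2_{\ge n+1}$, its adjoint preserves the polynomials of degree at most $n$. Hence
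$$c:=Ce_\emptyset=(C^{-1})^*g(L)e_\emptyset$$
is a polynomial. The operators $C$ and $c(L)$ commute with the $R_j$ and agree at $e_\emptyset$, so they are equal.

(b) For $n\geq1$, choose real parts of polynomials $g_n$ with
$$\|g_n-(g-4^{-n}\varepsilon 1)\|<4^{-n-1}\varepsilon,$$
and put $g_0=0$. Each $g_n-g_{n-1}$ is positive and invertible, so it equals $c_n^*c_n$ for a polynomial $c_n$. The isometries $S_2^nS_1$ have orthogonal ranges, so
$$\Big\|\sum_{n=m+1}^NS_2^nS_1c_n\Big\|^2=\|g_N-g_m\|.$$
Thus $c=\sum_{n\ge1}S_2^nS_1c_n$ converges in $A$, and $c^*c=g$. ∎

**Corollary 3.** *A state $\mu$ is an $A$-peak state if and only if it is the only state vanishing at some positive $g\in\mathcal S$. Equivalently, $\mu$ is an $\mathcal S$-peak state in the sense of [C1].*

*Proof.* Given a witness $a$, take $g=1-a^*a$. Given $g$, use Lemma 2 to write $1-g/(2\|g\|)=a^*a$. ∎

## 3. Constructing inner polynomials

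Write $J=J_2$. The next two lemmas complete a polynomial to an isometry by adding a term with orthogonal range. For this idea, compare the Russo–Dye theorem in [DKP, §4].

**Lemma 4.** *Let $\mathcal R$ consist of one polynomial in $J_1$, or of two polynomials in $J$. There is a homogeneous inner polynomial $v\in J$ with $r^*v=0$ for all $r\in\mathcal R$.*

*Proof.* Take $n\ge2$ at least as large as the degrees involved. The homogeneous polynomials of degree $n$ form a space $E_n$ of dimension $d^n$. Every $v\in E_n$ satisfies $v^*v=\|v\|_2^2\,1$.

If $r_j$ is homogeneous of degree $j\le n$, then $r_j^*E_n\subset E_{n-j}$. So the equation $r_j^*v=0$ imposes at most $d^{n-j}$ linear conditions. In the two cases, the total number of conditions is at most
$$\sum_{j=1}^nd^{n-j}<d^n\qquad\text{or}\qquad 2\sum_{j=2}^nd^{n-j}<d^n .$$
Hence there is a solution with $\|v\|_2=1$. ∎

**Lemma 5.** *Let $p,Y\in J$ be polynomials with $\|p\|<1$. There is an inner polynomial $\theta\in J$ with*
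$$Y^*\theta=Y^*p,\qquad(\theta-p)^*(\theta-p)=1-p^*p.$$

*Proof.* Write $1-p^*p=c^*c$ by Lemma 2(a). Choose $v$ with $p^*v=Y^*v=0$ by Lemma 4. Then $\theta=p+vc$ has the required properties. ∎

**Lemma 6.** *Let $k\in A$, and suppose that $k(L)$ is injective but not bounded below. For every $\rho>0$ there are an inner polynomial $w$ and a polynomial $Y\in J$ with*
$$\|kw\|<\rho,\qquad\|k^*Y-w\|<\rho .$$

*Proof.* The operator $k(L)^*$ has dense range, and $k(L)$ is not bounded below. So there is a polynomial $y$ such that $k(L)^*y$ is a unit vector and $\|k(L)k(L)^*y\|_2<\rho$.

Choose a polynomial $k_0$ close to $k$. Rescale $y$ slightly so that the polynomial $x=k_0(L)^*y$ has $\|x\|_2=1$. If $k_0$ is close enough to $k$, then
$$\|k_0x\|_2+\|k-k_0\|<\rho,\qquad\|k-k_0\|\,\|y\|<\rho. \tag{1}$$

The product $S_\alpha^*S_\beta$ equals $S_\gamma$ if $\beta=\alpha\gamma$, equals $S_\gamma^*$ if $\alpha=\beta\gamma$, and is zero otherwise. Therefore, in $\mathcal O$,
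$$k_0^*y=x+r^*$$
for a polynomial $r\in J_1$. By Lemma 4, choose a homogeneous inner polynomial $v$ with $r^*v=0$. Homogeneity gives $\|fv\|_2=\|f\|_2$ for every polynomial $f$.

Let $N\ge1$ bound the degrees of $xv$ and $k_0xv$, and put $u=S_1^NS_2$. If $1\le|\gamma|\le N$, the $(N+1)$-st letter of the word $\gamma1^N2$ is $1$, so $u^*S_\gamma u=0$. Consequently
$$(fu)^*(fu)=\|f\|_2^2\,1\qquad\text{whenever }\deg f\le N.$$

Put $w=xvu$ and $Y=yvu$. Then $w$ is inner, $\|k_0w\|=\|k_0x\|_2$, and $k_0^*Y=w$. The conclusion follows from (1). ∎

## 4. Proof of Theorem A

The implication (iii)$\Rightarrow$(ii) is trivial.

**(ii)$\Rightarrow$(i).** Since $F$ is nonempty and proper, $a$ is not a scalar. As $\|a(L)e_\emptyset\|\le1$, this forces $|\tau(a)|<1$. Choose an automorphism $\varphi$ of the disk with $\varphi(\tau(a))=0$ and $\varphi(1)=1$.

By von Neumann's inequality, $b=\varphi(a)$ is a contraction in $J_1$. It fixes the GNS vector of every $\nu\in F$. Hence $b^m\in J_m$ and $\nu(b^m)=1$ for all $m$, so $s(\nu)=1$.

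**(i)$\Rightarrow$(iii).** A closed face of $K$ is the set of states annihilating a closed left ideal [Pe, §3.10]. By separability, there is therefore a positive contraction $h\in\mathcal O$ with
$$F=\{\nu:\nu(h)=0\}.$$
Let $q\in M$ be the kernel projection of $h$. Then $q\ne0$ and $F=\{\nu:\nu(q)=1\}$. By (i) and Lemma 1 we have $q\le P$. In particular, $q$ belongs to the algebra $\overline J^{\,w*}$.

Put
$$e(b)=\|(1-b)q\|,\qquad X=\{\theta\in J:\ \theta^*\theta=1,\ \theta q=q\}.$$
The set $X$ is norm closed, and $F\subset F(\theta)$ for every $\theta\in X$. We will show that $X$ is nonempty and that a generic $\theta\in X$ has $F(\theta)=F$. We repeatedly use the inequality $t+\sqrt{2t}\le3\sqrt t$, valid for $0\le t\le2$.

### Step 1. Approximate interpolation

*Let $b\in J$ be a contraction, let $\nu\in K$, and let $\delta>0$. Put $B=q+(1-q)b(1-q)$. Then there is a polynomial $p\in J$ with*
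$$\|p\|<1,\quad e(p)<\delta,\quad\|p-b\|<3\sqrt{e(b)}+\delta,\quad|\nu(p)-\nu(B)|<\delta. \tag{2}$$

The element $B$ is a contraction in $\overline J^{\,w*}$. Since $(1-b)(1-b)^*\le2-b-b^*$, we have $\|q(1-b)\|^2\le2e(b)$. Also
$$B-b=q(1-b)+(1-q)(1-b)q,$$
so $\|B-b\|\le3\sqrt{e(b)}$.

The left ideal $\mathcal N=\{z\in\mathcal O:zq=0\}$ contains every $h^{1/n}$. Its weak\* closure therefore contains $M(1-q)$, and in particular contains $1-B$. Using also Goldstine's theorem, choose three weak\* convergent nets over a common directed set:

- contractions $x_i\in J$ with $x_i\to B$;
- elements $y_i\in\mathcal O$ with $\|y_i\|\le\|B-b\|$ and $y_i\to B-b$;
- elements $z_i\in\mathcal N$ with $z_i\to1-B$.

The triples $(x_i-b-y_i,\ 1-x_i-z_i,\ \nu(x_i)-\nu(B))$ tend weakly to zero in $\mathcal O\oplus\mathcal O\oplus\mathbb C$. By Mazur's theorem, some convex combination of them has all three entries of norm less than $\delta$. The corresponding combination of the $x_i$ is a contraction satisfying the last three inequalities in (2). Shrink it slightly and approximate it by a polynomial in $J$ to obtain $p$.

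### Step 2. Exact interpolation

We use the following observation. Let $E\subset J$ be closed, and let $\psi$ be continuous and increasing with $\psi(0)=0$. Suppose that for all $b\in E$ and $\delta>0$ there is $b'\in E$ with
$$e(b')<\delta,\qquad\|b'-b\|<\psi(e(b))+\delta.$$
Then every $b\in E$ has distance at most $\psi(e(b))$ from $\{x\in E:xq=q\}$. Indeed, iterate with a sequence $(\delta_n)$ for which $\sum(\delta_n+\psi(\delta_n))$ is arbitrarily small, and take the limit of the resulting Cauchy sequence.

By Step 1, the observation applies to the closed unit ball of $J$, with $\psi(t)=3\sqrt t$.

It also applies to the set of inner elements of $J$. If $\theta$ is obtained from $p$ by Lemma 5, then
$$e(\theta)\le e(p)+\|q(1-p^*p)q\|^{1/2}\le e(p)+\sqrt{2e(p)}\le3\sqrt{e(p)}. \tag{3}$$
Given an inner $b\in J$, choose $p$ by Step 1, and then $\theta$ by Lemma 5 with $Y=0$. Since $\|1-p^*p\|\le2\|p-b\|$, we obtain
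$$\|\theta-b\|\le3\|p-b\|^{1/2}\le6\,e(b)^{1/4}+3\sqrt\delta,\qquad e(\theta)\le3\sqrt\delta .$$
Hence $X$ is nonempty, and
$$\operatorname{dist}(b,X)\le6\,e(b)^{1/4}\qquad\text{for every inner }b\in J. \tag{4}$$

We record two consequences.

**(α)** *There is a contraction $a\in J$ with $aq=q$ and $F(a)=F$.*

Let $\nu\notin F$, so that $\nu(q)<1$. Apply Step 1 with $b=0$ and small $\delta$, and then apply the observation for the unit ball of $J$. This gives a contraction $a_\nu\in J$ with $a_\nu q=q$ and $\operatorname{Re}\nu(a_\nu)<1$.

Countably many of the open sets $\{\lambda:\operatorname{Re}\lambda(a_\nu)<1\}$ cover $K\setminus F$, say those indexed by $\nu_1,\nu_2,\dots$. Take $a=\sum_{n\ge1}2^{-n}a_{\nu_n}$.

**(β)** *Let $b\in J$ be a contraction with $bq=q$, let $Y\in J$ be a polynomial, and let $\delta>0$. There is $\theta\in X$ with*
$$\|Y^*(\theta-b)\|<\delta,\qquad\|\theta-b\|<\|1-b^*b\|^{1/2}+\delta.$$

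Choose polynomials $p_n\in J$ with $\|p_n\|<1$ and $p_n\to b$. Let $\theta_n$ be given by Lemma 5 for $p_n$ and $Y$. Then $Y^*(\theta_n-b)\to0$ and $\|\theta_n-b\|\to\|1-b^*b\|^{1/2}$. By (3) and (4), $\operatorname{dist}(\theta_n,X)\to0$. This proves (β).

### Step 3. Removing the extra peak states

For $\varepsilon>0$ put
$$K_\varepsilon=\{\nu:\nu(h)\ge\varepsilon\},\qquad U_\varepsilon=\{\theta\in X:F(\theta)\cap K_\varepsilon=\emptyset\}.$$
Since $K_\varepsilon$ is compact, $U_\varepsilon$ is open in $X$. We claim that it is dense.

Fix $\theta\in X$ and $0<\delta\le1/10$. With $a$ as in (α), put
$$p=(1-\delta)\theta+\delta a,\qquad k=(1-p)^{1/4}.$$
Here $p\in J$ is a contraction with $pq=q$ and $F(p)=F$. The element $k\in A$ is defined by the disk algebra functional calculus, using the principal branch $\kappa(z)=(1-z)^{1/4}$. It commutes with $p$ and satisfies
$$k^4=1-p,\qquad\|k\|\le2^{1/4},\qquad kq=0,\qquad\tau(k)=1 .$$

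We will construct $\theta'\in X$ near $\theta$, and a polynomial $Y$, such that $Y^*(1-\theta')$ is close to $\frac\delta2k$. This will force $\nu(k^*k)$ to be small for every $\nu\in F(\theta')$.

*Properties of $k$.* If $\nu(k^*k)=0$, then $k^4=1-p$ annihilates the GNS vector of $\nu$, so $\nu\in F$. By compactness there is $\sigma>0$ with
$$\nu(k^*k)\ge\sigma^2\qquad(\nu\in K_\varepsilon). \tag{5}$$

On the unit circle, $\operatorname{Re}\kappa^2\ge2^{-1/2}|\kappa|^2$. Apply this inequality to a unitary dilation of $p$, compress, and use the Kadison–Schwarz inequality. We get
$$\operatorname{Re}k^2\ge2^{-1/2}k^*k,\qquad\operatorname{Re}k^2\ge2^{-1/2}kk^*. \tag{6}$$

Since $\tau(k)=1$, the operator $k(L)$ preserves the lowest nonzero homogeneous component of any vector. So it is injective. It is not bounded below, since otherwise $k^*k$ would be invertible in $\mathcal O$, contradicting $kq=0$.

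Choose $\rho>0$ with $2\rho+2\sqrt{2\rho}<\delta\sigma/4$, and take $w$ and $Y$ from Lemma 6. By (6),
$$\|w^*k\|^2\le\sqrt2\,\|w^*k^2w\|\le\sqrt2\,\|k\|\,\|kw\|\le2\rho. \tag{7}$$

*A contractive perturbation.* Define
$$D=k\left(1+\tfrac12w\right)k,\qquad b=p(1-\delta D)\in J.$$
Let $\zeta$ be a vector in a faithful representation, and put $m=\max(\|k\zeta\|,\|k^*\zeta\|)$. By (6),
$$\operatorname{Re}\langle\zeta,D\zeta\rangle\ge\left(2^{-1/2}-\tfrac12\right)m^2\ge m^2/5 .$$
Also $\|D\zeta\|\le2m$. Therefore
$$\|(1-\delta D)\zeta\|^2\le\|\zeta\|^2-\tfrac25\delta m^2+4\delta^2m^2\le\|\zeta\|^2 .$$
So $b$ is a contraction. Moreover $bq=q$ and $\|b-\theta\|\le5\delta$, which gives $\|1-b^*b\|\le10\delta$.

*The key estimate.* Using $p=1-k^4$, we can write $1-b=kZ$, where
$$Z=k^3+\delta p\left(1+\tfrac12w\right)k=\tfrac\delta2wk+kZ',\qquad Z'=k^2+\delta p-\tfrac\delta2k^3wk .$$
Both $Z$ and $Z'$ have norm at most $2$. Since $w^*w=1$,
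$$Y^*(1-b)-\tfrac\delta2k=(Y^*k-w^*)Z+w^*kZ'.$$
By Lemma 6 and (7), the right side has norm at most $2\rho+2\sqrt{2\rho}<\delta\sigma/4$.

By (β), there is $\theta'\in X$ with $\|Y^*(\theta'-b)\|<\delta\sigma/4$ and $\|\theta'-b\|<\sqrt{10\delta}+\delta$. Then
$$\left\|Y^*(1-\theta')-\tfrac\delta2k\right\|<\tfrac{\delta\sigma}2,\qquad\|\theta'-\theta\|<6\delta+\sqrt{10\delta}.$$

If $\nu\in F(\theta')$, then $1-\theta'$ annihilates the GNS vector of $\nu$. The first inequality then gives $\nu(k^*k)<\sigma^2$, so $\nu\notin K_\varepsilon$ by (5). Thus $\theta'\in U_\varepsilon$. Since $\delta$ can be arbitrarily small, $U_\varepsilon$ is dense.

By Baire's theorem, $\bigcap_nU_{1/n}$ is dense in the nonempty complete metric space $X$. Every $\theta$ in this intersection has $F(\theta)=F$. This proves (iii).

The last assertion of Theorem A follows because $\{\mu\}$ is a face exactly when $\mu$ is pure, and every $F(\theta)$ is a face. ∎

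## 5. Proof of Theorem B

**Lemma 7.** *Let $\pi$ be an irreducible representation of $\mathcal O$ on $H$. Let $\xi,\zeta\in H$ with $\pi(P)\xi\ne0$. There is $k\in A$ with*
$$\pi(k)\xi=\zeta,\qquad\|k\|\le\frac{2\|\zeta\|}{\|\pi(P)\xi\|}.$$

*Proof.* Put $C=\|\zeta\|/\|\pi(P)\xi\|$. The map $\pi$ takes the unit ball of $M$ onto that of $B(H)$. So there is $T\in M$ with $\|T\|\le C$ and $\pi(TP)\xi=\zeta$.

By Lemma 1, $TP\in\overline A^{\,w*}$. By Goldstine's theorem, $\zeta$ lies in the weak closure of the convex set $\{\pi(k)\xi:k\in A,\ \|k\|\le C\}$, and hence in its norm closure. Choose such a $k$ with error at most $\|\zeta\|/2$. Repeat with the error vector, and sum the resulting series. ∎

*Proof of B(1).* Let $\xi$ be the GNS vector of $\mu$. By Lemma 1, $\xi'=\pi(P)\xi$ is nonzero. Divide the segment from $\xi$ to $\xi'$ by points $\xi=\xi_0,\dots,\xi_n=\xi'$ with $\|\xi_{i+1}-\xi_i\|<\|\xi'\|/2$.

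Each of these points satisfies $\pi(P)\xi_i=\xi'$. So Lemma 7 gives $k_i\in A$ with $\|k_i\|<1$ and $\pi(1+k_i)\xi_i=\xi_{i+1}$. The product
$$b=(1+k_{n-1})\cdots(1+k_0)$$
is invertible in $A$, and $\pi(b)\xi=\xi'$.

The formula $\nu^b(x)=\nu(b^*xb)/\nu(b^*b)$ defines a bijection $\nu\mapsto\nu^b$ of $K$. The state $\mu^b$ is the vector state of $\xi'/\|\xi'\|$, so it is pure and singular. By Theorem A, it peaks at an inner $\theta\in A$. With $c=(1-\theta)b$,
$$\nu(c^*c)=0\iff\nu^b(\theta)=1\iff\nu^b=\mu^b\iff\nu=\mu .$$
By Corollary 3, $\mu$ is an $A$-peak state. ∎

*Proof of B(2).* By B(1) and the remarks in the introduction, it remains to show that $\mu$ lacks the unique extension property when $s(\mu)=0$.

In that case $\pi(P)\xi=0$, while $\pi(P)\ne0$ by hypothesis. Since $Pa=PaP$, the space $H_1=\overline{\pi(A)\xi}$ lies in $\ker\pi(P)$, so it is a proper subspace. The space
$$\bigcap_n\sum_{|\alpha|=n}\pi(S_\alpha)H_1\subset H_1$$
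is invariant under all $\pi(S_j)$ and $\pi(S_j)^*$. By irreducibility it is zero.

The Wold decomposition now identifies $H_1$ with $H^2\otimes E$, with $S_j$ acting as $L_j\otimes1$. The unit vectors $(R_1\otimes1)\xi$ and $(R_2\otimes1)\xi$ are orthogonal, and both of their states agree with $\mu$ on $A$. These two states are distinct because $\pi$ is irreducible. ∎

**Example.** Let $H_0$ have as orthonormal basis the infinite words that are eventually equal to $1$. Let $\pi_0(S_j)$ prefix the letter $j$, and put $\eta=111\cdots$. The vector $\eta$ is cyclic for the polynomials and spans the fixed space of $\pi_0(S_1)$. Hence $\pi_0$ is irreducible.

The state $\omega_\eta$ is singular, since $\omega_\eta(S_1^m)=1$. On $\eta^\perp$, the generators act as $d-1$ copies of $(L_j)$. Vector states of multiples of $(L_j)$ are absolutely continuous, because elements of $J_m$ have range in $H^2_{\ge m}$. So $\pi_0(P)$ is the projection onto $\mathbb C\eta$.

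Consequently, for a unit vector $\xi\in H_0$, the state $\omega_\xi$ is an $A$-peak state **if and only if** $\langle\eta,\xi\rangle\ne0$. In this representation, the theorem of [MS] and the support projection criterion each cover only the single state $\omega_\eta$.

## 6. Proof of Theorem C

We work in $H_0$ and omit $\pi_0$ from the notation.

### Smoothing

Let $\gamma_t$ be the gauge action, given by $\gamma_t(S_j)=e^{it}S_j$. For $g\in\mathcal S$ and $0<r<1$, let $g_r$ be the average of $\gamma_t(g)$ against the Poisson kernel. Thus $(S_\alpha)_r=r^{|\alpha|}S_\alpha$.

We have $\|g_r\|\le\|g\|$ and $(g_r)_{r'}=g_{rr'}$, and $g_r\to g$ in norm as $r\to1$. The unweighted average of $\gamma_t(g)$ is $\tau(g)1$. In particular, $\tau(g)>0$ for every nonzero positive $g\in\mathcal S$. The homogeneous expansion and the lower bound for the Poisson kernel give
$$\|a_r\|\le\frac{r^m}{1-r}\|a\|\quad(a\in J_m),\qquad g_r\ge\frac{1-r}2\tau(g)1\quad(g\ge0). \tag{8}$$

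Choose an orthonormal basis $(f_n)_{n\ge1}$ of $H_0$. Sending $e_\alpha\otimes f_n$ to the word $\alpha\,1\,2^n\,111\cdots$ defines an isometry $W:H^2\otimes H_0\to\eta^\perp$. It intertwines $L_j\otimes1$ with $S_j$.

For a unit vector $\xi\in H_0$, use Popescu's Poisson kernel [P4] to define
$$\xi^{(r)}=W\Big(\sqrt{1-r^2}\,\sum_\alpha r^{|\alpha|}e_\alpha\otimes S_\alpha^*\xi\Big).$$
Since $\sum_{|\alpha|=n}S_\alpha S_\alpha^*=1$, we have
$$\langle\xi^{(r)},S_\beta\xi^{(r)}\rangle=(1-r^2)\sum_\alpha r^{|\beta|+2|\alpha|}\langle S_\alpha^*S_\beta^*\xi,S_\alpha^*\xi\rangle=r^{|\beta|}\langle\xi,S_\beta\xi\rangle .$$
So $\xi^{(r)}$ is a unit vector, $P\xi^{(r)}=0$, and
$$\omega_{\xi^{(r)}}(g)=\omega_\xi(g_r)\qquad(g\in\mathcal S). \tag{9}$$

### The common construction

We will choose numbers $0<r_n<1$ and $0<t_n\le2^{-n-2}$ recursively. Define
$$\xi_0=\eta,\qquad\xi_{n+1}=\frac{\xi_n^{(r_n)}+t_n\xi_n}{\|\xi_n^{(r_n)}+t_n\xi_n\|},\qquad\mu_n=\omega_{\xi_n}.$$
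By induction, $P\xi_n\ne0$ for all $n$.

Fix a metric for $K$. Once $\xi_n$ is defined, B(1) gives $c_n\in A$ such that $\mu_n$ is the only state vanishing at $c_n^*c_n$. By compactness, choose $\sigma_n>0$ such that
$$V_n=\{\nu:\nu(c_n^*c_n)\le\sigma_n^2\}$$
has diameter at most $2^{-n}$. These choices are made before $r_n$ and $t_n$ are chosen.

Let $\mu$ be a cluster point of $(\mu_n)$. We first show that $\mu$ is absolutely continuous, whatever parameters are used.

We have $\|\xi_{n+1}-\xi_n^{(r_n)}\|\le2t_n$. So (9) gives $|\mu_{n+1}(g)-\mu_n(g_{r_n})|\le4t_n\|g\|$ for $g\in\mathcal S$. Put $T_n=\sum_{i\ge n}t_i$. Iterating, for $N>n$ we get
$$|\mu_N(g)-\mu_n(g_\rho)|\le4T_n\|g\|,\qquad\text{where }\rho=r_n\cdots r_{N-1}\le r_n. \tag{10}$$
By (8) and (10),
$$\|\mu|_{J_m}\|\le\frac{r_n^m}{1-r_n}+4T_n.$$
Letting $m\to\infty$ and then $n\to\infty$ gives $s(\mu)=0$.

The two parts of the theorem come from choosing $t_n$ and $r_n$ in opposite orders.

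### Proof of C(1)

Take $t_n=2^{-n-2}$. We construct elements $c_{j,n}\in A$ for $j\le n$, with $c_{j,j}=c_j$ and $c_{j,n}\xi_n=0$.

Suppose they are given at stage $n$. By (9), $\|c_{j,n}\xi_n^{(r)}\|\to0$ as $r\to1$. On the other hand,
$$\|P(\xi_n^{(r)}+t_n\xi_n)\|=t_n\|P\xi_n\|$$
is positive and independent of $r$. So for $r_n$ close enough to $1$, Lemma 7 gives elements $k_{j,n}\in A$, for all $j\le n$, with
$$k_{j,n}\big(\xi_n^{(r_n)}+t_n\xi_n\big)=c_{j,n}\xi_n^{(r_n)},\qquad\|k_{j,n}\|\le2^{-n-1}\sigma_j .$$
Put $c_{j,n+1}=c_{j,n}-k_{j,n}$. Then $c_{j,n+1}\xi_{n+1}=0$, which completes the recursion.

The norm limits $c_j'=\lim_nc_{j,n}$ satisfy $\|c_j'-c_j\|\le\sigma_j$. Also $\|c_j'\xi_n\|\le\|c_j'-c_{j,n}\|\to0$. Hence $\mu$ vanishes at the positive element
$$g=\sum_{j\ge0}\frac{2^{-j}}{1+\|c_j'\|^2}\,(c_j')^*c_j'\in\mathcal S .$$

Any state $\nu$ vanishing at $g$ satisfies $\nu(c_j^*c_j)\le\|c_j-c_j'\|^2\le\sigma_j^2$ for all $j$. It therefore lies in $\bigcap_jV_j$, which has at most one point. So $\mu$ is the only state vanishing at $g$, and it is an $A$-peak state by Corollary 3. ∎

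### Proof of C(2)

This time we maintain the inequalities
$$\mu_n(c_j^*c_j)<\sigma_j^2/2\qquad(j\le n).$$
For $j=n$ the left side is zero. Given these inequalities at stage $n$, use (9) to choose $r_n$ so close to $1$ that they also hold for the state of $\xi_n^{(r_n)}$. Then choose $t_n$ so small that they hold for $\mu_{n+1}$ and that
$$t_n\le2^{-n-2}\min_{j\le n}(1-r_j).$$

In the limit, $\mu(c_j^*c_j)\le\sigma_j^2/2$ for every $j$, so $\bigcap_jV_j=\{\mu\}$. A state that agrees with $\mu$ on $A$ also agrees with it on $\mathcal S$, and so lies in every $V_j$. Thus $\mu$ has the unique extension property. If $\mu=(\nu_1+\nu_2)/2$ for states $\nu_1,\nu_2$, then both lie in every $V_j$. Thus $\mu$ is pure.

Finally, $T_n\le2^{-n-1}(1-r_n)$. For nonzero positive $g\in\mathcal S$, (8) and (10) give
$$\mu(g)\ge(1-r_n)\left(\tfrac12\tau(g)-2^{1-n}\|g\|\right),$$
which is positive for large $n$. By Corollary 3, $\mu$ is not an $A$-peak state. ∎

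## 7. Proof of Corollary D

By Theorem A and Baire's theorem, the first assertion follows once the pure states and the singular states are each shown to form a dense $G_\delta$.

**Pure states.** The extreme points of a metrizable compact convex set form a $G_\delta$. The representation $\pi_0$ is faithful and irreducible, and its image contains no nonzero compact operator. By Glimm's lemma [Di, 11.2.1], its vector states are dense in $K$. They are all pure.

**Singular states.** Each function $\nu\mapsto\|\nu|_{J_m}\|$ is lower semicontinuous, so the singular states form a $G_\delta$. For density, it suffices to approximate $\omega_{x\eta}$, where $x$ is a polynomial with $\|x\eta\|=1$. Let $n=\deg x$ and put
$$u_N=N^{-1/2}\sum_{j=n+1}^{n+N}S_1^jS_2 .$$
This is an isometry. It satisfies $\|S_1^*u_N-u_N\|\to0$, and $S_j^*u_N=0$ for $j\ne1$. Checking on the elements $S_\alpha S_\beta^*$ shows that $u_N^*bu_N\to\omega_\eta(b)1$ in norm for every $b\in\mathcal O$.

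Moreover, $u_N^*S_\beta u_N$ is a scalar whenever $|\beta|\le n$. So for large $N$, the element $w_N=xu_N/\|xu_N\|$ is an inner polynomial in $J_1$, and
$$w_N^*bw_N\to\omega_{x\eta}(b)1\qquad(b\in\mathcal O).$$

By Lemma 4 the isometry $w_N$ is not unitary, so its spectrum contains $1$. Choose a state $\nu_N$ with $\nu_N(w_N)=1$. It is singular, since $w_N^m\in J_m$ and $\nu_N(w_N^m)=1$. Finally,
$$\nu_N(b)=\nu_N(w_N^*bw_N)\to\omega_{x\eta}(b).$$

**The states of [MS].** For each of these, the vectors $\pi_\nu(S_\alpha)^*\xi$ span a finite-dimensional space, where $\xi$ is the GNS vector. So the matrix $[\nu(S_\alpha S_\beta^*)]_{\alpha,\beta}$ has finite rank.

For each $n$, the states for which this rank is at most $n$ form a closed set. This set has empty interior, because mixing any state with a faithful state makes the rank infinite. Hence the states of [MS] form a meagre set. ∎
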